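\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{The Spectrum of Generalized Tur\'an Exponents}
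\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,H,\F)$ be the largest number of copies of $H$ in an $n$-vertex $\F$-free graph, and call $\limsup_{n}\log \ex(n,H,\F)/\log n$ the \textbf{exponent} of $\F$. English and Spiro showed that sunflowers made of copies of $H$ rule out certain growth rates, and asked whether there is any other obstruction.

We prove that for exponents in this sense there is none. For every graph $H$, each real number not ruled out by sunflowers is the exponent of some family, and is approximated arbitrarily well by exponents of finite families. The set of exponents is therefore a finite union of intervals with integer left endpoints. It always contains $[\alpha(H),v(H)]$, and it equals $\{0\}\cup[1,v(H)]$ for almost all graphs and for all connected vertex-transitive graphs. These results come from an intermediate value theorem: by forbidding one further graph at a time, any generalized Tur\'an number can be lowered to an integer power of $n$ in steps that each lose a factor of at most $n^{\ep}$.
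\end{abstract}

\section{Introduction}

For a family of graphs $\F$, the \textbf{Tur\'an number} $\ex(n,\F)$ is the largest number of edges in an $n$-vertex graph that contains no member of $\F$. Its order of magnitude is unknown for most families that include a bipartite graph, already for $\F=\{C_8\}$; see the survey~\cite{FS}. One can still hope to say which orders of magnitude occur. The fundamental result in this direction is due to Bukh and Conlon.

\begin{theorem}[\cite{BC}]
Each rational $r\in[1,2]$ satisfies $\ex(n,\F)=\Theta(n^r)$ for some finite family $\F$.
\end{theorem}

The rational exponents conjecture of Erd\H{o}s and Simonovits, that a single forbidden graph suffices, has recently been proved as well~\cite{AB,CJJ}.

Following Alon and Shikhelman~\cite{AS}, the \textbf{generalized Tur\'an number} $\ex(n,H,\F)$ is the largest number of copies of $H$ in an $n$-vertex $\F$-free graph. A rational $r$ is \textbf{realizable} for $H$ if $\ex(n,H,\F)=\Theta(n^r)$ for some finite $\F$. If $H$ may depend on $r$, then every rational $r\ge1$ is realized, even by a single forbidden graph~\cite{HY,HLW}. Much less is known when $H$ is fixed. English, Halfpap and Krueger~\cite{EHK} showed that all rationals in $[1,t]$ are realizable for $K_t$. The first results for arbitrary graphs were obtained by English and Spiro.

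\begin{theorem}[\cite{ES}]\label{thm:ES}
If $H$ has maximum degree $\Delta\ge1$, then the rationals between $v(H)-e(H)/(2\Delta^2)$ and $v(H)$ are realizable for $H$. If $T\neq K_2$ is a tree with $\ell\ge2$ leaves, then every realizable exponent of $T$ below $\ell$ is an integer.
\end{theorem}

They later found further gaps for trees~\cite{ES2}, and Janzer, Longbrake and Yepremyan~\cite{JLY} showed that single forbidden graphs realize infinitely many exponents for every $H$ with an edge.

The known gaps all have the same source. For $R\sub V(H)$, the \textbf{sunflower} $H_R^q$ consists of $q$ copies of $H$ that coincide on $R$ and share no other vertices. Put
\[
\F_{H,k}^q=\{H_R^q: H-R\text{ has at least }k\text{ components}\}.
\]
If $H-R$ has $k$ components, then $H_R^q$ contains at least $q^k$ copies of $H$. So a family with $\ex(n,H,\F)=o(n^k)$ must exclude all of $\F_{H,k}^q$ for some $q$, and then $\ex(n,H,\F)\le \ex(n,H,\F_{H,k}^q)$. English and Spiro asked whether this simple argument accounts for everything.

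\begin{question}[{\cite[Question 6.1]{ES}}]\label{q:ES}
Let $k\in[1,v(H)]$ be an integer and $r\in(k-1,k)$ a rational. Must $r$ be realizable for $H$ whenever $\ex(n,H,\F_{H,k}^q)=\Omega(n^r)$ for some $q$?
\end{question}

\section{Main Results}

We show that the picture proposed in Question~\ref{q:ES} is correct for every graph $H$ at the level of growth exponents.

Throughout, $H$ and all forbidden graphs are finite, non-empty and without isolated vertices. This costs nothing for finite families: isolated vertices of forbidden graphs are irrelevant for large $n$, and each isolated vertex of $H$ multiplies the count by $\Theta(n)$. Families may be infinite unless we say otherwise.

\subsection{The Spectrum of a Graph}

\begin{definition}
The \textbf{exponent} of a family $\F$ with respect to $H$ is
\[
\rho(H,\F)=\limsup_{n\to\infty}\frac{\log \ex(n,H,\F)}{\log n}.
\]
It lies in $[0,v(H)]$ if $H$ is $\F$-free, and is $-\infty$ otherwise. The \textbf{spectrum} $\Spec(H)$ is the set of real numbers of the form $\rho(H,\F)$.
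\end{definition}

\begin{theorem}\label{thm:spectrum}
For every graph $H$ and real $r\ge0$, we have $r\in\Spec(H)$ if and only if
\[
\rho\big(H,\F_{H,\lfloor r\rfloor+1}^q\big)\ge r\quad\text{for some }q.
\]
Moreover, the exponents of finite families are dense in $\Spec(H)$.
\end{theorem}

Thus for each integer $k$, the set $\Spec(H)\cap[k,k+1)$ is empty, the single point $k$, or an interval starting at $k$. Theorem~\ref{thm:spectrum} does not settle Question~\ref{q:ES} as literally stated, since that asks for a finite family and for bounds matching up to a constant factor at every large $n$. It does say exactly which gaps, like those in Theorem~\ref{thm:ES}, occur among the exponents of finite families.

\begin{corollary}\label{cor:gaps}
Let $0\le a<b$. No finite family has $\rho(H,\F)\in(a,b)$ if and only if $\rho(H,\F^q_{H,\lceil b\rceil})\le a$ for all $q$. In particular, every gap $(a,b)$ extends to a gap $(a,\lceil b\rceil)$.
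\end{corollary}

\subsection{An Intermediate Value Theorem}

The exponents in~\cite{BC,EHK,ES} come from a construction together with a matching upper bound. That approach is not available here, because the extremal graphs for $\F_{H,k}^q$ are unknown. Instead we prove a statement about arbitrary families.

\begin{definition}
Suppose that $H$ is $\F$-free. The \textbf{sunflower number} $\kappa(H,\F)$ is the largest number of components of $H-R$ over all $R\sub V(H)$ such that $H_R^q$ is $\F$-free for every $q$. The set $R=V(H)$ always qualifies, with $0$ components.
\end{definition}

\begin{theorem}\label{thm:IVT}
Suppose that $H$ is $\F$-free, and let $r$ be a real number with $\kappa(H,\F)\le r\le\rho(H,\F)$.
\begin{enumerate}[label=(\alph*)]
\item For every $\ep>0$, each of the intervals $[r-\ep,r]$ and $[r,r+\ep]$ contains the exponent of a family obtained by adding finitely many graphs to $\F$.
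\item Some family containing $\F$ has exponent exactly $r$.
\end{enumerate}
\end{theorem}

This appears to be new even for $H=K_2$. For instance, whatever the exponent $\beta$ of $\ex(n,C_8)$ may be, the exponents of finite families containing $C_8$ are dense in $[1,\beta]$. Theorem~\ref{thm:IVT} follows from the next result, which is the heart of the paper.

\begin{theorem}\label{thm:descent}
Suppose that $H$ is $\F$-free and $0<\ep<1$. There are families $\F=\F_0\sub\F_1\sub\dots\sub\F_m$, each obtained from the previous one by adding at most one graph, such that
\[
\ex(n,H,\F_i)\ge n^{-\ep}\,\ex(n,H,\F_{i-1})
\]
for $1\le i\le m$ and all large $n$, and such that no $\F_m$-free graph contains a path on $4^{\lceil 4v(H)/\ep\rceil}$ vertices.
\end{theorem}

By Lemma~\ref{lem:pathfree} below, the last of these families has $\ex(n,H,\F_m)=\Theta(n^k)$ for an integer $k\le\kappa(H,\F)$.

\subsection{Explicit Spectra}

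Theorem~\ref{thm:IVT} turns a single lower bound into a whole interval of exponents, which makes many spectra easy to compute. Write $\alpha(H)$ for the independence number of $H$.

\begin{corollary}\label{cor:examples}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Every graph $H$ satisfies $[\alpha(H),v(H)]\sub\Spec(H)$.
\item If $H$ is $d$-regular and $d$-edge-connected, then $\Spec(H)=\{0\}\cup[1,v(H)]$.
\item Almost every graph $H$ satisfies $\Spec(H)=\{0\}\cup[1,v(H)]$.
\item For $1\le s\le t$ we have $\Spec(K_{s,t})=\{0\}\cup[1,s]\cup[t,s+t]$.
\end{enumerate}
\end{corollary}

Part (a) is the version of Question 6.2 and Conjecture 6.3 of~\cite{ES} for growth exponents. By a theorem of Mader~\cite{Mader}, every connected vertex-transitive graph of degree $d$ is $d$-edge-connected, so (b) covers all such graphs, including cycles and hypercubes.

For general $H$, the right endpoints in Theorem~\ref{thm:spectrum} cannot be made explicit without finding the Tur\'an exponent of every connected bipartite graph.

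\begin{proposition}\label{prop:encode}
If $B$ is a connected bipartite graph with at least two edges and $\beta=\rho(K_2,\{B\})$, then $\Spec(B\sqcup K_2)\cap[1,2)=[1,\beta]$.
\end{proposition}

\subsection{Organization}

Section~\ref{sec:prelim} collects basic facts about sunflowers. In Section~\ref{sec:deduce} we derive all of the other results from Theorem~\ref{thm:descent}. That theorem is proved in Section~\ref{sec:descent}, which does not depend on Section~\ref{sec:deduce}. Section~\ref{sec:concluding} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $h=v(H)$. Subgraphs need not be induced. A \textbf{monomorphism} is an injective homomorphism, and $\Mon(F,G)$ is the set of monomorphisms from $F$ to $G$. The following facts are from \cite[Section 5]{ES}.

\begin{observation}\label{obs:kappa}
Suppose that $H$ is $\F$-free, and let $\kappa=\kappa(H,\F)$.
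\begin{enumerate}[label=(\alph*)]
\item We have $\ex(n,H,\F)=\Omega(n^\kappa)$, so $\kappa\le\rho(H,\F)$.
\item For some $q$, every $\F$-free graph is $\F_{H,k}^q$-free for all $k>\kappa$.
\item For every $q$, we have $\ex(n,H,\F_{H,1}^q)=O(1)$.
\end{enumerate}
\end{observation}

For (a), consider $H_R^{\lfloor n/h\rfloor}$. Part (b) holds because there are finitely many sets $R$, and (c) follows from the Erd\H{o}s--Rado sunflower lemma. It is also immediate that $\kappa(H,\F)\le\alpha(H)$, that enlarging $\F$ cannot increase $\kappa(H,\F)$, and that $\kappa(H,\F_{H,k+1}^q)\le k$.

When long paths are excluded, the bound in (a) is tight. Results of this kind are known in greater generality \cite{Letzter,Liu,NO}, but we include a proof of the form we need.

\begin{lemma}\label{lem:pathfree}
Suppose that $H$ is $\F$-free and that no $\F$-free graph contains a path on $L$ vertices. Then $\ex(n,H,\F)=\Theta(n^{\kappa})$, where $\kappa=\kappa(H,\F)$.
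\end{lemma}

\begin{proof}
Take $q$ from Observation~\ref{obs:kappa}(b), and let $G$ be an $n$-vertex $\F$-free graph. Depth-first search gives a rooted spanning forest of $G$ such that every edge of $G$ joins a vertex to one of its ancestors. We count a vertex among its own ancestors and descendants. Each vertex has fewer than $L$ ancestors, so the ancestors of the vertices of a copy of $H$ form a rooted forest on at most $hL$ vertices.

Up to isomorphism there are $O(1)$ possibilities for this forest together with the position of $H$ in it. Fix one, say $T$ with $V(H)\sub V(T)$. Every vertex of $T$ has a descendant in $V(H)$, and every edge of $H$ joins a vertex to one of its ancestors. Let $\Phi$ be the set of injections $V(T)\to V(G)$ that send roots to roots, preserve parents, and restrict to monomorphisms of $H$. It suffices to show that $|\Phi|=O(n^\kappa)$.

Given $\phi\in\Phi$, call $u\in V(T)$ \textbf{mobile} if the members of $\Phi$ that agree with $\phi$ on the proper ancestors of $u$ take at least $hq+hL$ values at $u$. Let $u_1,\dots,u_m$ be the mobile vertices with no mobile proper descendant, and let $T_i$ be the set of descendants of $u_i$. The sets $T_i$ are disjoint and each meets $V(H)$, so $m\le h$.

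We claim that $m\le\kappa$. For $i\le m$ and $j\le q$, greedily choose $\phi_{i,j}\in\Phi$ agreeing with $\phi$ on the proper ancestors of $u_i$, so that the $mq$ vertices $\phi_{i,j}(u_i)$ are distinct and avoid $\phi(V(T))$. The set $\phi(V(T))$ is closed under taking ancestors and contains all proper ancestors of these $mq$ vertices. Hence the sets $\phi_{i,j}(T_i)$ are disjoint from each other and from $\phi(V(T))$. Put $R=V(H)\sm\bigcup_i T_i$. An edge of $H$ leaving $T_i$ ends at a proper ancestor of $u_i$, which lies in $R$. So $H-R$ has at least $m$ components, and for each $j$ the map equal to $\phi$ on $R$ and to $\phi_{i,j}$ on each $T_i\cap V(H)$ is a monomorphism of $H$. These $q$ maps form a copy of $H_R^q$, proving the claim.

To specify $\phi$, first choose its set of mobile vertices, in $O(1)$ ways. Then choose the images of $u_1,\dots,u_m$, in at most $n^\kappa$ ways. This determines the images of their ancestors, which include all mobile vertices. Working down from the roots, each remaining vertex has fewer than $hq+hL$ possible images.
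\end{proof}

\section{Determining the Spectrum}\label{sec:deduce}

In this section we assume Theorem~\ref{thm:descent}.

\subsection{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:IVT}]
For (a), we may assume $\ep<1$. Take the families from Theorem~\ref{thm:descent} and let $\rho_i=\rho(H,\F_i)$. Then $\rho_{i-1}-\ep\le\rho_i\le\rho_{i-1}$ for all $i$, so in particular $H$ is $\F_m$-free. By Lemma~\ref{lem:pathfree},
\[
\rho_m=\kappa(H,\F_m)\le\kappa(H,\F)\le r\le\rho_0.
\]
Hence some $\rho_i$ lies in $[r,r+\ep]$ and some $\rho_i$ lies in $[r-\ep,r]$.

For (b), apply (a) repeatedly to get families $\F\sub\mathcal U_1\sub\mathcal U_2\sub\cdots$ with $r\le\rho(H,\mathcal U_j)\le r+1/j$. Apply it again to get $\mathcal L_j\supseteq\mathcal U_j$ with $r-1/j\le\rho(H,\mathcal L_j)\le r$. Let $\F'$ consist of the graphs that contain a member of every $\mathcal L_j$. Then $\F\sub\F'$, and a finite graph is $\F'$-free if and only if it is $\mathcal L_j$-free for some $j$. This gives $\rho(H,\F')\ge r$. On the other hand, $\mathcal L_i\supseteq\mathcal U_j$ for $i\ge j$, so
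\[
\ex(n,H,\F')\le\max\big\{\ex(n,H,\mathcal L_1),\dots,\ex(n,H,\mathcal L_{j-1}),\ex(n,H,\mathcal U_j)\big\}.
\]
Thus $\rho(H,\F')\le r+1/j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $k=\lfloor r\rfloor$. If $\rho(H,\F)=r$, then Observation~\ref{obs:kappa} gives $\kappa(H,\F)\le k$, and then $\rho(H,\F_{H,k+1}^q)\ge r$ for some $q$. Conversely, suppose that $\rho(H,\F_{H,k+1}^q)\ge r$. This finite family has sunflower number at most $k\le r$. By Theorem~\ref{thm:IVT}, the number $r$ lies in $\Spec(H)$ and is a limit of exponents of finite families.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
If $\rho(H,\F)\in(a,b)$, then $\kappa(H,\F)<\lceil b\rceil$, so $\rho(H,\F^q_{H,\lceil b\rceil})>a$ for some $q$ by Observation~\ref{obs:kappa}. Conversely, suppose that $\F=\F^q_{H,\lceil b\rceil}$ has exponent greater than $a$. Since $\kappa(H,\F)\le\lceil b\rceil-1<b$, the non-empty interval $[\kappa(H,\F),\rho(H,\F)]$ meets $(a,b)$. Now apply Theorem~\ref{thm:IVT}(a).
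\end{proof}

\subsection{Computing Spectra}

For $C\sub V(H)$, let $\inc(C)$ be the number of edges of $H$ meeting $C$. An ordinary random graph is enough for most of our examples.

\begin{lemma}\label{lem:random}
Let $\lambda>0$, let $r=h-\lambda e(H)$, and let $k$ be an integer with $0\le k\le r$. Suppose that whenever $H-R$ has more than $k$ components, one of them has a vertex set $C$ with $|C|<\lambda\,\inc(C)$. Then $[k,r]\sub\Spec(H)$.
\end{lemma}

\begin{proof}
For $R$ and $C$ as in the statement, the random graph $G(n,n^{-\lambda})$ contains $H_R^q$ with probability at most $n^{|R|+q(|C|-\lambda\,\inc(C))}$. So for a large fixed $q$, it fails to be $\F_{H,k+1}^q$-free with probability $O(n^{-h-1})$. These outcomes contribute $o(1)$ to the expected number of copies of $H$, which is $\Omega(n^r)$. Hence $\rho(H,\F_{H,k+1}^q)\ge r$, and Theorem~\ref{thm:IVT} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
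Every $H$ is $\F_{H,1}^2$-free, so Observation~\ref{obs:kappa}(c) and Theorem~\ref{thm:spectrum} give $\Spec(H)\cap[0,1)=\{0\}$. Part (a) is Theorem~\ref{thm:IVT} with $\F=\emptyset$.

For (b), the point $h$ is covered by (a), so let $1\le r<h$. Put $\lambda=2(1-r/h)/d$, so that $r=h-\lambda e(H)$. Suppose that $H-R$ has $c\ge2$ components, all satisfying $|C|\ge\lambda\,\inc(C)$. Each component sends at least $d$ edges to $R$. This gives both $|R|\ge c$ and $\inc(C)\ge d(|C|+1)/2$. The latter implies $|C|\ge(1-r/h)(|C|+1)$, that is, $|C|+1\ge h/r$. Therefore
\[
h\ge\sum_C(|C|+1)\ge ch/r,
\]
and so $c\le r$. Thus Lemma~\ref{lem:random} applies with $k=\lfloor r\rfloor$.

For (c), the graph $H=G(h,1/2)$ has the following standard properties with probability tending to $1$: it has at most $0.3h^2$ edges, its minimum degree is at least $0.45h$, we have $\alpha(H)\le3\log_2h$, and any two disjoint sets of at least $3\log_2h$ vertices are joined by an edge. If $H-R$ has at least two components, then the smallest one has $|C|<3\log_2h$, so
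\[
\inc(C)\ge|C|(0.45h-3\log_2h)>|C|h/3.
\]
Lemma~\ref{lem:random} with $\lambda=3/h$ and $k=1$ gives $[1,h/10]\sub\Spec(H)$, and (a) gives the rest.

For (d), let $H=K_{s,t}$. Part (a) gives $[t,s+t]$. If $H-R$ has at least two components, then $R$ contains one side of $H$, and $H_R^q$ contains $K_{s,q}$. So $\kappa(H,\{K_{s,q}\})\le1$ for large $q$. Ma, Yuan and Zhang~\cite{MYZ} proved that every graph $H$ satisfies $\ex(n,H,\{K_{s,q}\})=\Omega(n^{v(H)-e(H)/s})$ when $q$ is large in terms of $H$ and $s$. Here this bound is $\Omega(n^s)$, so Theorem~\ref{thm:IVT} gives $[1,s]$. Finally, if $s<r<t$, then $K_{s,qt}\in\F^q_{H,\lfloor r\rfloor+1}$. A $K_{s,qt}$-free graph has $O(n^s)$ copies of $H$, so $r\notin\Spec(H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Let $H=B\sqcup K_2$. We have $\beta\ge1$ because matchings are $B$-free, and $\beta<2$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem. By Theorem~\ref{thm:spectrum}, it suffices to show that $\rho(H,\F_{H,2}^q)=\beta$ for all $q\ge2$.

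Every member of $\F_{H,2}^q$ contains at least two copies of $B$, whereas the disjoint union of $B$ with an extremal $B$-free graph contains only one. This proves the lower bound.

Now let $G$ be $\F_{H,2}^q$-free. If $G$ has no matching of size $qv(B)+q$, then it has no long path, and Lemma~\ref{lem:pathfree} shows that it has $O(n)$ copies of $H$. Otherwise $G$ contains no $B_R^q$ with $R\subsetneq V(B)$, since together with $q$ edges of the matching this would form $H_R^q\in\F_{H,2}^q$. By Observation~\ref{obs:kappa}(c), there are then $O(1)$ copies of $B$ in $G$. Hence $e(G)\le\ex(n,B)+O(1)$, and $G$ has $O(\ex(n,B))$ copies of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:descent}}\label{sec:descent}

\textbf{Proof Intuition}. We keep forbidding graphs for as long as each costs a factor of at most $n^\ep$. A graph that survives this process cannot be removed from the extremal graphs by any mild random sparsification. We must show that a long path does not survive.

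If it does, we extend it to a highly symmetric countable graph $U$, all of whose finite subgraphs survive. In $U$, the relation ``$A$ determines $z$ up to finitely many choices'' defines a closure operator. A vertex $x$ of an $n$-vertex graph carries only $\log n$ bits of information. Each new vertex that $x$ determines must use up a fixed fraction of them, or else random sampling would destroy the configuration. So $x$ determines boundedly many vertices.

From this we deduce that if neither of two vertices determines the other, then their images under automorphisms form large complete bipartite patterns. Random sparsification destroys such patterns when the two vertices are adjacent, and also when both are determined by a third vertex. It follows that the closure operator arranges $U$ along a forest of bounded height, which leaves no room for a long path.

\subsection{Key Tools}

In this subsection graphs may be infinite. The graphs denoted by $U$, and the finite graphs that we map into them, are always taken to have no isolated vertices.

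Given a graph $U$, let $\Gamma$ be its automorphism group. For a finite set $A\sub V(U)$, let $\Gamma_A$ be the subgroup fixing each vertex of $A$.

\begin{definition}
The \textbf{closure} $\cl(A)$ is the set of vertices of $U$ whose $\Gamma_A$-orbit is finite.
\end{definition}

We write $A+x$ for $A\cup\{x\}$ and $\cl(x)$ for $\cl(\{x\})$. Clearly $A\sub\cl(A)$, and $\cl(gA)=g\,\cl(A)$ for $g\in\Gamma$. If $A'\sub\cl(A)$ is finite, then $\Gamma_{A\cup A'}$ has finite index in $\Gamma_A$, so $\cl(A')\sub\cl(A)$. We use these facts without comment.

Neumann's separation lemma~\cite{Neumann} states that if a group acts with no finite orbits and $Y,Z$ are finite sets, then $gZ\cap Y=\emptyset$ for some group element $g$. Applying it repeatedly to the action of $\Gamma_A$ on $V(U)\sm\cl(A)$ gives the following.

\begin{lemma}\label{lem:neumann}
If $Z$ is a finite set disjoint from $\cl(A)$, then for every $q$ there are $g_1,\dots,g_q\in\Gamma_A$ such that the sets $g_jZ$ are pairwise disjoint.
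\end{lemma}

We want a graph $U$ in which every finite orbit is explained by the forbidden subgraphs.

\begin{definition}
Let $\G$ be a family, let $U$ be $\G$-free, and let $A,Z\sub V(U)$ be finite. A \textbf{witness} for $(A,Z)$ consists of a finite subgraph $F\sub U$ containing $A\cup Z$, a finite family $\G_0\sub\G$, and an integer $C\ge1$ with the following property. For every $\G_0$-free graph $G$, the members of $\Mon(F,G)$ with any given restriction to $A$ have at most $C$ different restrictions to $Z$.
\end{definition}

Enlarging $F$, $\G_0$ or $C$ preserves this property. So if finitely many pairs have witnesses, then they have a common witness.

The next lemma is a standard construction of an existentially closed structure. Such graphs and their closure operators were studied by Cherlin, Shelah and Shi~\cite{CSS} in connection with universal graphs. We give a proof for completeness.

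\begin{lemma}\label{lem:U}
Let $\G$ be a family. Every finite $\G$-free graph without isolated vertices is a subgraph of a countable $\G$-free graph $U$ in which every pair $(A,Z)$ of finite sets with $Z\sub\cl(A)$ has a witness.
\end{lemma}

\begin{proof}
Say that $A$ \textbf{pins} $z$ in a finite graph $F$ if, for some $q$, no $\G$-free graph admits $q$ monomorphisms from $F$ that agree on $A$ and send $z$ to $q$ different vertices. Up to isomorphism there are finitely many unions of $q$ copies of $F$, so in this case the same is true with a finite subfamily in place of $\G$. It therefore suffices to find $U$ such that whenever $z\in\cl(A)$, the set $A$ pins $z$ in some finite subgraph of $U$.

An \textbf{extension} of a graph is a countable $\G$-free graph containing it. Note that the union of an increasing sequence of $\G$-free graphs is $\G$-free. The \textbf{type} of a finite tuple $\bar a$ in a graph $U$ is the set of pairs $(F,\bar b)$, up to isomorphism, such that $F$ is finite and some monomorphism $F\to U$ sends $\bar b$ to $\bar a$. Call a countable $\G$-free graph \textbf{full} if no extension enlarges the type of any of its tuples. A monomorphism from a full graph to a countable $\G$-free graph preserves types, because after renaming vertices it is an inclusion.

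Every countable $\G$-free graph has a full extension. To see this, run through its countably many triples $(\bar a,F,\bar b)$. For each one, pass to a further extension in which $(F,\bar b)$ belongs to the type of $\bar a$, if there is one. Take the union, repeat the procedure for the new graph, and so on. The union of the resulting sequence is full.

Now let $U$ be full. We claim the following.
\begin{enumerate}[label=(\roman*)]
\item If $\bar a$ and $\bar a'$ have the same type, then some monomorphism from $U$ to an extension of $U$ sends $\bar a$ to $\bar a'$.
\item If $A$ pins $z$ in no finite subgraph of $U$, then for every $q$ there are $q$ monomorphisms from $U$ to a common extension of $U$ that fix $A$ pointwise and send $z$ to different vertices.
\end{enumerate}
Write $U$ as the union of finite graphs $F_1\sub F_2\sub\cdots$ containing the vertices in question, and fix a non-principal ultrafilter on $\mathbb N$. An ultraproduct of $\G$-free graphs is $\G$-free. In (i), there are monomorphisms $F_i\to U$ sending $\bar a$ to $\bar a'$. They induce a monomorphism from $U$ to its ultrapower, which contains $U$ as the diagonal. In (ii), each $F_i$ has $q$ monomorphisms into some $\G$-free graph $G_i$ that agree on $A$ and differ at $z$. They induce $q$ such monomorphisms from $U$ to the ultraproduct of the $G_i$, and we identify $U$ with its image under the first. In both cases, the union of $U$ and its images is the required extension.

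Starting from the given finite graph, we now build full graphs $U_0\sub U_1\sub\cdots$. At each step we apply (i) or (ii) once and then pass to a full extension. Only countably many instances $(\bar a,\bar a')$ and $(A,z,q)$ ever arise, so we may schedule each of them at infinitely many steps, skipping a step if its hypothesis fails. Let $U=\bigcup_iU_i$. Types do not change in passing from $U_i$ to $U$.

By (i), if $\bar a$ and $\bar a'$ have the same type in $U$, then for every vertex $c$ there is a vertex $c'$ such that $\bar ac$ and $\bar a'c'$ have the same type. The type of a tuple records which of its entries are equal and which are adjacent. So a back-and-forth argument gives an automorphism of $U$ sending $\bar a$ to $\bar a'$. Finally, suppose that $A$ pins $z$ in no finite subgraph of $U$, and let $\bar a$ list $A$. By (ii), there are infinitely many $z'$ such that $\bar az'$ has the same type as $\bar az$. Hence $z\notin\cl(A)$.
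\end{proof}

\subsection{The Limiting Family}

For the rest of this section, fix $H$, $\F$ and $\ep$ as in Theorem~\ref{thm:descent}, and put $K=\lceil4h/\ep\rceil$.

List the finite non-empty graphs without isolated vertices as $J_1,J_2,\dots$, with each appearing infinitely often. Let $\F_0=\F$. Put $\F_i=\F_{i-1}\cup\{J_i\}$ if
\begin{equation}\label{eq:cheap}
\ex(n,H,\F_{i-1}\cup\{J_i\})\ge n^{-\ep}\,\ex(n,H,\F_{i-1})\quad\text{for all large }n,
\end{equation}
and $\F_i=\F_{i-1}$ otherwise. Let $\G=\bigcup_i\F_i$.

If the path on $4^K$ vertices contains a member of $\G$, then it contains a member of some $\F_m$, and the theorem follows. So assume for a contradiction that this path is $\G$-free, and extend it to a graph $U$ as in Lemma~\ref{lem:U}. All closures below are taken in $U$.

The definition of $\G$ will be used only through the following lemma.

\begin{lemma}\label{lem:robust}
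Let $F^*$ be a finite non-empty subgraph of $U$ without isolated vertices, and let $\G_0\sub\G$ be finite. For infinitely many $n$ there is an $n$-vertex $\G_0$-free graph $G$ with the following property. If $G'$ is any random subgraph of $G$ that retains each copy of $H$ with probability at least $n^{-\ep/2}$, then $G'$ contains a copy of $F^*$ with probability at least $n^{-\ep}$.
\end{lemma}

\begin{proof}
Choose $i$ with $J_i\cong F^*$ and $\G_0\sub\F_{i-1}$. Since $U$ is $\G$-free, we have $J_i\notin\G$, so \eqref{eq:cheap} fails. Take a large $n$ for which its inequality fails, and let $G$ be an $n$-vertex $\F_{i-1}$-free graph with $N=\ex(n,H,\F_{i-1})>0$ copies of $H$. Every $F^*$-free subgraph of $G$ has fewer than $n^{-\ep}N$ copies of $H$. Bounding the expected number of copies in $G'$ from both sides gives
\[
n^{-\ep/2}N\le n^{-\ep}N+N\cdot\Pr[G'\text{ contains }F^*].
\]
The lemma follows, as $n^{-\ep/2}\ge2n^{-\ep}$ for large $n$.
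\end{proof}

\subsection{Closures are Small}

In this subsection $p=n^{-\ep/(2h)}$, and $G'$ is obtained from $G$ by keeping each vertex independently with probability $p$. Each copy of $H$ is retained with probability $n^{-\ep/2}$.

\begin{lemma}\label{lem:empty}
We have $|\cl(\emptyset)|\le K$.
\end{lemma}

\begin{proof}
Let $Z\sub\cl(\emptyset)$ be finite and non-empty, and let $(F,\G_0,C)$ be a witness for $(\emptyset,Z)$. If $G$ is $\G_0$-free, then $G'$ contains $F$ with probability at most $Cp^{|Z|}$. By Lemma~\ref{lem:robust}, we have $Cp^{|Z|}\ge n^{-\ep}$ for infinitely many $n$. Hence $|Z|\le2h\le K$.
\end{proof}

We next bound the number of vertices that one vertex can add to a closure. It will be important that the bound is cumulative over an increasing sequence of sets.

\begin{definition}
A \textbf{chain} is a sequence $\B=(B_0\sub\dots\sub B_m)$ of finite subsets of $V(U)$. For a vertex $x$, let
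\[
W(x,\B)=\bigcup_{i=0}^m\big(\cl(B_i+x)\sm\cl(B_i)\big).
\]
\end{definition}

\begin{lemma}\label{lem:chain}
For every vertex $x$ and chain $\B$, we have $|W(x,\B)|\le K$.
\end{lemma}

\begin{proof}
Let $Z\sub W(x,\B)$ be finite. Partition it into $Z_0,\dots,Z_m$ by placing $z$ in $Z_i$ for the largest $i$ with $z\notin\cl(B_i)$. Let $A_i=B_i\cup Z_0\cup\dots\cup Z_{i-1}$ for $i\le m$, and let $A_{m+1}=A_m\cup Z_m$. For $i\le m$ we have $\cl(A_i)=\cl(B_i)$, and therefore
\[
Z_i\sub\cl(A_i+x)\sm\cl(A_i),\qquad A_i\cup Z_i\sub A_{i+1}.
\]
Let $(F,\G_0,C)$ be a common witness for the pairs $(A_i+x,Z_i)$. Choose $q$ with $q\ep/(4h)\ge|A_{m+1}|+1$. By Lemma~\ref{lem:neumann}, for each $i\le m$ there are $g_{i,1},\dots,g_{i,q}\in\Gamma_{A_i}$ that send $Z_i$ to pairwise disjoint sets. Define
\[
F^*=\bigcup_{j_0,\dots,j_m\in[q]}g_{0,j_0}g_{1,j_1}\cdots g_{m,j_m}(F)\sub U,
\]
and take $G$ from Lemma~\ref{lem:robust} for $F^*$ and $\G_0$, with $n$ large.

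For a map $\psi$ from a subset of $V(F)$ to $V(G)$, let
\[
X(\psi)=\{\phi(x):\phi\in\Mon(F,G)\text{ extends }\psi\}.
\]
Given $\psi:A_i\to V(G)$, call $\zeta:Z_i\to V(G)$ \textbf{heavy} for $\psi$ if
\[
|X(\psi\cup\zeta)|>p^{|Z_i|/2}|X(\psi)|.
\]
Heavy maps are injective, and there are none if $Z_i=\emptyset$. By the choice of witness, each vertex of $X(\psi)$ lies in at most $C$ of the sets $X(\psi\cup\zeta)$. So at most $Cp^{-|Z_i|/2}$ maps are heavy for $\psi$.

Call $G'$ \textbf{bad} if, for some $i$ and $\psi:A_i\to V(G)$, there are $q$ maps heavy for $\psi$ whose images are pairwise disjoint and contained in $V(G')$. The probability of this is at most
\[
\sum_{i:\,Z_i\ne\emptyset}n^{|A_i|}\big(Cp^{-|Z_i|/2}\big)^qp^{q|Z_i|}\le(m+1)C^qn^{|A_{m+1}|}p^{q/2}=O(n^{-1}).
\]
This is less than $n^{-\ep}$ for large $n$. So some outcome $G'$ is not bad and admits a monomorphism $f:F^*\to G'$.

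We now choose $j_0,\dots,j_m$ in turn. Once $j_0,\dots,j_{i-1}$ are chosen, put $\gamma_i=g_{0,j_0}\cdots g_{i-1,j_{i-1}}$ and $\psi_i=f\gamma_i|_{A_i}$, with $\gamma_0$ the identity. The map $\psi_i$ is defined because all later factors fix $A_i$ pointwise, so that $\gamma_i(A_i)\sub V(F^*)$. The $q$ maps $f\gamma_ig_{i,j}|_{Z_i}$ have pairwise disjoint images in $V(G')$. One of them is therefore not heavy for $\psi_i$, and we let $j_i$ be its index. Then $\psi_{i+1}$ extends both this map and $\psi_i$, so
\[
|X(\psi_{i+1})|\le p^{|Z_i|/2}|X(\psi_i)|.
\]
The last map $\psi_{m+1}$ extends to the monomorphism $f\gamma_{m+1}$ of $F$. Hence $1\le|X(\psi_{m+1})|\le p^{|Z|/2}n$, which gives $|Z|\le4h/\ep$.
\end{proof}

Applied to chains with one term, Lemmas~\ref{lem:empty} and~\ref{lem:chain} show that every finite set $A$ satisfies
\begin{equation}\label{eq:linear}
|\cl(A)|\le K(|A|+1).
\end{equation}

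\subsection{Ordering the Vertices}

\begin{definition}
Two vertices $x,y$ of $U$ are \textbf{comparable} if $x\in\cl(y)$ or $y\in\cl(x)$. A pair $(x,y)$ of distinct vertices is \textbf{thick} if for every $t$ there are distinct vertices $x_1,\dots,x_t,y_1,\dots,y_t$ such that every $(x_i,y_j)$ lies in the $\Gamma$-orbit of $(x,y)$.
\end{definition}

Thickness is symmetric in $x$ and $y$ and is invariant under $\Gamma$.

\begin{lemma}\label{lem:thick}
If $x$ and $y$ are not comparable, then $(x,y)$ is thick.
\end{lemma}

\begin{proof}
Call $(u,v,\B)$ a \textbf{candidate} if $(u,v)$ is not thick and the last term $B$ of the chain $\B$ satisfies
\[
u\notin\cl(B+v)\quad\text{and}\quad v\notin\cl(B+u).
\]
If the lemma fails, then $(x,y,(\emptyset))$ is a candidate. By Lemma~\ref{lem:chain}, we may choose a candidate $(u,v,\B)$ that maximizes
\[
M=|W(u,\B)|+|W(v,\B)|.
\]
Let $\mathcal O=\{\{gu,gv\}:g\in\Gamma_B\}$. Since $\Gamma_B$ fixes every term of $\B$, each pair in $\mathcal O$, in either order, forms a candidate with $\B$ that has the same value $M$.

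Take $t$ showing that $(u,v)$ is not thick, and choose distinct $v_1,\dots,v_t$ in the infinite $\Gamma_{B+u}$-orbit of $v$. Then $u\in\cl(B\cup\{v_1,\dots,v_t\})$. Otherwise the stabilizer of this set would move $u$ to distinct vertices $u_1,\dots,u_t$, and every $(u_i,v_j)$ would lie in the orbit of $(u,v)$. Since $u\notin\cl(B)$, there is a $j$ such that $B'=B\cup\{v_1,\dots,v_{j-1}\}$ satisfies
\[
u\in\cl(B'+v_j)\sm\cl(B').
\]
Let $\B'$ be the chain $\B$ followed by $B'$. Note that $W(a,\B)\sub W(a,\B')$ for every vertex $a$.

Starting with $a_0=u$ and $a_1=v_j$, we construct an infinite sequence such that, for all $i\ge1$,
\begin{equation}\label{eq:walk}
\{a_{i-1},a_i\}\in\mathcal O\quad\text{and}\quad a_{i-1}\in\cl(B'+a_i)\sm\cl(B').
\end{equation}
Suppose that \eqref{eq:walk} holds for $i$. Its first part gives $a_{i-1}\notin\cl(B+a_i)$. So $a_{i-1}$ lies in $W(a_i,\B')$ but not in $W(a_i,\B)$, and its $\Gamma_{B+a_i}$-orbit is infinite. By \eqref{eq:linear}, we can choose $a_{i+1}$ in this orbit with
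\[
a_{i+1}\notin\cl(B'+a_i).
\]
Then $\{a_i,a_{i+1}\}\in\mathcal O$ and
\[
|W(a_i,\B')|+|W(a_{i+1},\B')|>|W(a_i,\B)|+|W(a_{i+1},\B)|=M.
\]
By maximality $(a_i,a_{i+1},\B')$ is not a candidate, which forces $a_i\in\cl(B'+a_{i+1})$. Also $a_i\notin\cl(B')$, since $\cl(B'+a_i)\ne\cl(B')$. Thus \eqref{eq:walk} holds for $i+1$.

The construction gives $\cl(B'+a_i)\subsetneq\cl(B'+a_{i+1})$ for all $i\ge1$. This contradicts \eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:comparable}
Two vertices $x,y$ of $U$ are comparable if they are adjacent, or if they both lie in $\cl(z)$ for some vertex $z$.
\end{lemma}

\begin{proof}
Suppose that they are not comparable, so that $(x,y)$ is thick by Lemma~\ref{lem:thick}. In each case we choose a constant $\delta>0$, and then an integer $t$ with $\delta t^2\ge2t+1$. The random graph $Q=G(n,n^{-\delta})$ then contains $K_{t,t}$ with probability at most $n^{2t-\delta t^2}\le n^{-1}$.

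If $x$ and $y$ are adjacent, let $\delta=\ep/(2e(H))$. By thickness, $U$ contains $F^*=K_{t,t}$. Take $G$ from Lemma~\ref{lem:robust} with $\G_0=\emptyset$, place $Q$ on $V(G)$, and let $G'=G\cap Q$. Each copy of $H$ is retained with probability $n^{-\ep/2}$, but $G'$ contains $F^*$ with probability at most $n^{-1}$. This is a contradiction.

If $x,y\in\cl(z)$, let $(F,\G_0,C)$ be a witness for $(\{z\},\{x,y\})$, and let $\delta=\ep/(2Ch)$. By thickness there are distinct $x_1,\dots,x_t,y_1,\dots,y_t$ and automorphisms $g_{i,j}$ sending $(x,y)$ to $(x_i,y_j)$. Let $F^*=\bigcup_{i,j}g_{i,j}(F)$, and take $G$ from Lemma~\ref{lem:robust} for $F^*$ and $\G_0$. For each $w\in V(G)$, the set of pairs
\[
P(w)=\big\{\{\phi(x),\phi(y)\}:\phi\in\Mon(F,G),\ \phi(z)=w\big\}
\]
has size at most $C$. Place $Q$ on $V(G)$, and let $G'$ be the subgraph of $G$ induced by the vertices $w$ with $P(w)\sub E(Q)$. Each copy of $H$ is retained with probability at least $n^{-\delta Ch}=n^{-\ep/2}$.

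Suppose that $f:F^*\to G'$ is a monomorphism. Each $fg_{i,j}$ is a monomorphism of $F$ sending $z$ into $G'$, so $\{f(x_i),f(y_j)\}\in E(Q)$ for all $i$ and $j$. Thus $Q$ contains $K_{t,t}$. So $G'$ contains $F^*$ with probability at most $n^{-1}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We first show that every finite path in $U$ has a vertex $u$ that lies in the closure of each vertex of the path. Choose $u$ on the path with $\cl(u)$ minimal under inclusion. It suffices to show that if $u\in\cl(v)$ and $v'$ is next to $v$ on the path, then $u\in\cl(v')$. This is clear if $v\in\cl(v')$. Otherwise Lemma~\ref{lem:comparable} gives $v'\in\cl(v)$, and the same lemma then shows that $u$ and $v'$ are comparable. If $v'\in\cl(u)$, then $\cl(v')=\cl(u)$ by minimality. So $u\in\cl(v')$ in either case.

Next we show that every path on $2^j$ vertices has a vertex whose closure contains at least $j+1$ vertices of the path. This is trivial for $j=0$. For $j\ge1$, deleting the vertex $u$ found above leaves a subpath on $2^{j-1}$ vertices. By induction, some vertex has $j$ vertices of this subpath in its closure, and that closure also contains $u$.

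Since $U$ contains a path on $4^K$ vertices, some vertex $v$ has $|\cl(v)|\ge2K+1$. This contradicts \eqref{eq:linear}. Hence the path on $4^K$ vertices is not $\G$-free, which proves the theorem.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Question~\ref{q:ES} remains open in its exact form. Corollary~\ref{cor:gaps} shows that a counterexample cannot come from a new gap between exponents. It would have to come from individual values that finite families approach but never attain, or from generalized Tur\'an numbers that have exponent $r$ without being $\Theta(n^r)$. Proposition~\ref{prop:encode} suggests starting with the following problem about ordinary Tur\'an numbers.

\begin{question}
Let $B$ be a graph with $\ex(n,B)=\Omega(n^r)$ for a rational $r\in(1,2)$. Is there a finite family $\F$ containing $B$ with $\ex(n,\F)=\Theta(n^r)$?
\end{question}

Our proof does not say which graphs to forbid. The path in Theorem~\ref{thm:descent} has explicit length, but we have no bound on the other graphs that are added.

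\begin{question}
For a finite family $\F$, can the graphs added in Theorem~\ref{thm:descent} be taken to have size bounded by a computable function of $H$, $\F$ and $\ep$?
\end{question}

Finally, Theorem~\ref{thm:spectrum} describes the right endpoints of the spectrum through suprema over $q$, and we do not know whether these endpoints are always attained.

\begin{question}
Is $\Spec(H)$ closed for every graph $H$?
\end{question}

\end{document}
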